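\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\use}{use}
\DeclareMathOperator{\cov}{cov}

\title{Non-Uniform $k$-Center under Every $\ell_p$ Objective\\ with a Constant Number of Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fleet with $k_i$ vehicles of speed $s_i$, for $i=1,\dots,t$, has to cover a finite metric space. Each vehicle covers one ball, and its time is the radius divided by its speed. Minimizing the largest time is Non-Uniform $k$-Center. Chakrabarty, Goyal and Krishnaswamy conjectured that this problem has a constant-factor approximation for every fixed $t$, and Inamdar, Lochet and Panolan recently proved it. Minimizing the total time with a single speed is the Minimum Sum of Radii problem.

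We prove that the conjecture holds for the whole range of objectives between these two. For every fixed $t$ and every $1\le p\le\infty$, we give a deterministic polynomial-time $(152+\eps)$-approximation for the $\ell_p$ norm of the times, with no additional vehicles. The ratio depends on neither $t$ nor $p$. In quasi-polynomial time we obtain a constant ratio for every monotone symmetric norm, even with polylogarithmically many speeds.

The proof rests on a dichotomy for Lagrangian relaxations. Either a few price vectors yield a fractional cover with vehicles to spare, or a single price vector confines almost all of the fastest remaining vehicles to well-separated sites.
\end{abstract}

\section{Introduction}

In $k$-Center~\cite{HS}, a metric space is covered by $k$ balls of one common radius. Chakrabarty, Goyal and Krishnaswamy (CGK)~\cite{CGK} proposed a version in which the centers are vehicles with different speeds, so that they reach different distances in the same time. Their objective is the largest time of any vehicle. For identical vehicles, the total time has been studied since the work of Charikar and Panigrahy~\cite{CP}. The following problem contains both.

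\begin{definition}[$t$-NU$k$C under a norm $f$]
We are given a metric space $(X,d)$ on $n$ points, speeds $s_1\ge\dots\ge s_t\ge0$ with $s_1>0$, and positive integers $k_1,\dots,k_t$ with sum $k$. A \emph{ball} $\beta=(v,i,\tau)$ has a center $v\in X$, a type $i$ and a time $\tau\ge0$. It contains the points within distance $\rad(\beta)=s_i\tau$ of $v$. A \emph{cover} is a collection of balls with union $X$ that has at most $k_i$ balls of each type $i$. Its times, padded with zeros, form a vector in $\mathbb R^k$. The task is to find a cover minimizing the norm $f$ of this vector.
\end{definition}

For $f=\ell_\infty$ this is the Non-Uniform $k$-Center problem $t$-NU$k$C. For $t=1$ and $f=\ell_1$ it is Minimum Sum of Radii. A type of speed $0$ models outliers, so the robust versions are included.

When $t$ is part of the input, $t$-NU$k$C is NP-hard to approximate within any polynomial factor (\cite{CGK}; see also~\cite{BP}). This carries over to every $\ell_p$, because these norms differ by a factor of at most $k$. CGK conjectured that the $\ell_\infty$ problem has a constant-factor approximation when $t$ is fixed, and they gave ratio $1+\sqrt5$ for $t=2$. Jia, Rohwedder, Sheth and Svensson~\cite{JRSS} settled $t=3$, building on Chakrabarty and Negahbani~\cite{CN}. Inamdar and Varadarajan~\cite{IV} settled $t=4$, and Inamdar, Lochet and Panolan~\cite{ILP} have now settled every fixed $t$. For $\ell_1$ and one speed there is a $(3+\eps)$-approximation~\cite{BERW} and a recent approximation scheme~\cite{PTAS}. For finite $p$, we know of no polynomial-time constant-factor approximation that handles a fixed number of speeds without additional vehicles. Our main result provides one.

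\begin{theorem}\label{thm:lp}
Fix $t$ and $\eps>0$. For every $1\le p\le\infty$, there is a deterministic polynomial-time $(152+\eps)$-approximation for $t$-NU$k$C under the $\ell_p$ norm.
\end{theorem}

\begin{theorem}\label{thm:norm}
For every monotone symmetric norm, given by a value oracle, there is a deterministic $608$-approximation for $t$-NU$k$C that runs in time $n^{O((t+\log n)^3)}$.
\end{theorem}

The case $p=\infty$ of Theorem~\ref{thm:lp} is a form of the CGK conjecture, whose resolution is due to~\cite{ILP}. We know that work only through the account in~\cite{BP}, and we make no claim about how its constant or its method compare with ours. The new content is the extension to the other objectives. We do not determine the optimal ratio for any of them.

\paragraph*{Comparison of previous work and our approach.}
Theorem~\ref{thm:lp} does not follow by guessing the radii and calling an algorithm for $\ell_\infty$. For finite $p$, an optimal cover can use $\Theta(\log k)$ scales of radii that all contribute to the objective. Moreover, a fast vehicle may cover a much smaller ball than a slow one. This second point matters because the algorithms of \cite{CN,JRSS,IV} rely on fast vehicles absorbing the clusters of slow ones.

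We keep the outline of~\cite{CN,JRSS}, which goes back to Anegg et al.~\cite{AAKZ}: either a linear program has enough slack to pay for rounding, or the fastest vehicles are confined to well-separated sites. Those papers reach this alternative with the ellipsoid method, whereas we read it off a Lagrangian dual. Blauth and Pr\"u{\ss}ner~\cite{BP} also use dual weights to locate optimal balls, in a bicriteria setting that allows additional centers. Two further ideas make the outline work for all $t$ and $p$.

First, once some types are confined to sites, we still do not know which sites the optimum uses. We therefore solve the relaxation for the remaining types as if no site were used. By complementary slackness, deleting the fractional balls that meet \emph{any} set of points saves at least the dual weight of that set. So one solution per price vector serves every choice of sites, and it suffices to guess a mixture of constantly many such solutions. For the smallest radius, the greedy clustering of~\cite{IV} has a similar independence from the larger balls.

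Second, we confine several types at once and stop at a gap in their prices. The gap forces each confined ball to be much larger than anything a slower vehicle can still cover. This restores the absorption property, with a constant that does not grow with $t$.

The remaining ingredients are known: the tree reduction of CGK, the extreme-point argument of Adjiashvili, Baggio and Zenklusen~\cite{ABZ}, and dynamic programming on a laminar family. We prove the versions that we need.

\paragraph*{Preliminaries and Notation.}
Let $\B(v,r)$ be the set of points within distance $r$ of $v$. We identify a ball $\beta=(v,i,\tau)$ with its set of points, and we write $\lambda\beta=\B(v,\lambda s_i\tau)$ for its dilate. For weights $y$ on points, $y(A)$ is the total weight in $A$. If $k\ge n$, the optimum is zero, so we assume $k<n$. After shrinking the balls of a cover, all its times lie in
\[
\T=\{d(u,v)/s_i : u,v\in X,\ s_i>0\}.
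\]
Until the final dilation we only consider times in $\T$. Running times omit factors polynomial in the bit length of the input.

\section{Reducing norms to budgets}

Both theorems come from the following result, in which the objective is replaced by budget constraints.

\begin{theorem}\label{thm:budget}
Let $g_1,\dots,g_q:\T\to\mathbb Q_{\ge0}$ be nondecreasing with $g_h(0)=0$. Let $m=t+q$ and $0<\eps\le1/2$. Suppose that some cover $\mathcal O$ satisfies $\sum_{\beta\in\mathcal O}g_h(\tau_\beta)\le1$ for all $h$. Then in time $(nm/\eps)^{O(m^3/\eps)}$ one can find a collection $S$ with at most $k_i$ balls of each type $i$ such that
\[
\bigcup_{\beta\in S}152\beta=X
\qquad\text{and}\qquad
\sum_{\beta\in S}g_h(\tau_\beta)\le1+\eps\quad\text{for all }h.
\]
\end{theorem}

We derive the two theorems first and prove Theorem~\ref{thm:budget} in Section~\ref{sec:alg}. Multiplying all times of $S$ by $152$ gives a cover. In both proofs we try every value of the guessed parameters and return the best cover found.

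\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $\mathrm{OPT}$ be the optimal value. For $p=\infty$, guess $\mathrm{OPT}\in\T$. Use the single function $g$ that is $0$ up to $\mathrm{OPT}$ and $2$ above it. Then no time in $S$ exceeds $\mathrm{OPT}$.

For finite $p$, the value $\mathrm{OPT}$ is within a factor $k$ of an element of $\T$. So among polynomially many candidates there is a $\Lambda$ with $\mathrm{OPT}\le\Lambda\le(1+\eps)\mathrm{OPT}$. Use $g(\tau)=(\tau/\Lambda)^p$, which is needed only to additive accuracy $O(\eps/n)$. The resulting cover has norm at most $152(1+O(\eps))\mathrm{OPT}$, and we rescale $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
We guess thresholds at geometrically spaced ranks, as in~\cite{CS}. Let $\tau_1\ge\dots\ge\tau_k$ be the optimal times, and guess $\lambda_h=\tau_{2^h}$ for $0\le h\le\lfloor\log_2k\rfloor$. Let $g_h$ be $0$ up to $\lambda_h$ and $1/(2^h-\frac12)$ above it. At most $2^h-1$ optimal times exceed $\lambda_h$, so Theorem~\ref{thm:budget} applies, and we use it with $\eps=1/2$.

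Let $\sigma_1\ge\dots\ge\sigma_k$ be the times of $S$. At most $\frac32(2^h-\frac12)<2^{h+1}-1$ of them exceed $\lambda_h$. Given $j$, take the largest $h$ with $2^{h+1}-1\le j$. Then $j<4\cdot2^h$, and so $\sigma_j\le\lambda_h\le\tau_{\lceil j/4\rceil}$. The vector $(\tau_{\lceil j/4\rceil})_{j\le k}$ is a sum of four vectors, each dominated by a permutation of $\tau$. Hence $f(\sigma)\le4f(\tau)$, and the ratio is $4\cdot152=608$.
\end{proof}

\section{An algorithm for budgeted covers}\label{sec:alg}

Round every $g_h$ down to multiples of $\eps/(4n)$. A solution has fewer than $n$ balls, so it now suffices to meet the bounds $1+3\eps/4$. Set
\[
K=19,\qquad \alpha=8K=152,\qquad \eta=\frac{\eps}{80mt},\qquad N=\lceil8m^2n/\eps\rceil .
\]
The \emph{usage} of $\beta=(v,i,\tau)$ is the vector $\use(\beta)\in\mathbb R^m$ whose first $t$ coordinates indicate the type $i$ and whose last $q$ coordinates are $g_1(\tau),\dots,g_q(\tau)$. Usage extends linearly to collections of balls and to fractional solutions.

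A time $\tau$ is \emph{light} if $g_h(\tau)\le\eta$ for all $h$, and a ball is light if its time is. Let $\bar\tau$ be the largest light time in $\T$. Put $R_i=s_i\bar\tau$ and $R_{t+1}=0$. Thus $R_i$ is the largest radius of a light ball of type at least $i$.

\paragraph*{Lagrangian relaxation.}
Let $\Gamma$ be the set of \emph{price vectors} $\pi\in\mathbb Z^m_{\ge0}$ with coordinate sum $N$. For $U\subseteq X$, a type $i$ and $\pi\in\Gamma$, consider the following primal and dual programs. Here $\beta$ ranges over the light balls of type at least $i$.
\begin{align*}
\min\ &\pi\cdot\use(\xi)&&\text{s.t.}\quad\sum_{\beta:\,u\in K\beta}\xi_\beta\ge1\quad\forall u\in U,&&\xi\ge0,\\
\max\ &y(U)&&\text{s.t.}\quad y(K\beta)\le\pi\cdot\use(\beta)\quad\forall\beta,&&y\in\mathbb R^U_{\ge0}.
\end{align*}
By a deterministic rule, fix an optimal vertex $\xi^\pi$ of the primal and an optimal solution $y^\pi$ of the dual. The vertex $\xi^\pi$ has at most $n$ nonzero entries, each at most $1$.

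Call $v\in X$ \emph{heavy} if $y^\pi(\B(v,R_i))>0.9\pi_i$. Let $\mathrm{Sites}(U,i,\pi)$ be a greedily chosen maximal set of heavy points with pairwise distances greater than $2R_i$. A \emph{mixture} for $(U,i)$ is a convex combination of at most $m+1$ solutions $\xi^\pi$ whose coefficients are multiples of $1/N$.

The next lemma is the core of the proof. The sets $P$ and $O$ will be parts of the unknown cover $\mathcal O$. The sites and the mixtures can be listed without knowing either of them.

\begin{lemma}\label{lem:dich}
Let $U\subseteq X$, let $P$ be a collection of balls, and let $O$ be a collection of fewer than $n$ light balls of type at least $i$. Suppose that $P\cup O$ covers $U$. With $e_1,\dots,e_m$ the unit vectors, put
\[
b=\use(O)-m\,e_i+\tfrac\eps4(e_{t+1}+\dots+e_m).
\]
Then at least one of the following holds.
\begin{enumerate}[(a)]
\item There is a mixture $\xi$ for $(U,i)$ whose restriction $\xi'$ to the balls $\beta$ with $K\beta\cap\bigcup P=\emptyset$ satisfies $\use(\xi')\le b+\frac\eps4\mathbf 1$.
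\item There are $\pi\in\Gamma$, an index $j\in\{i,\dots,t\}$ and a set $E\subseteq O$ of at most $20mt$ balls with the following properties. The points of $Z=\mathrm{Sites}(U,i,\pi)$ are more than $18R_i$ apart. The balls of $O\setminus E$ of type at most $j$ have radius at least $KR_{j+1}$, and their centers are within $2R_i$ of pairwise distinct points of $Z$.
\end{enumerate}
\end{lemma}

A \emph{hierarchy} on $U$ is a rooted forest whose leaves are the points of $U$. We identify each node with the set of leaves below it. An \emph{assignment} gives at most one ball to each internal node. It \emph{serves} a point $u$ if some ancestor of $u$ has a ball $\beta$ such that $\alpha\beta$ contains the entire child of that ancestor containing $u$. In particular, a served point is covered by an $\alpha$-dilate.

\begin{lemma}\label{lem:forest}
Let $\xi$ be a mixture for $(U,i)$. In polynomial time one can build a hierarchy $\mathrm{Forest}(U,\xi)$ whose roots have diameter at most $8KR_i$ and which has the following property. Let $W$ be any union of roots, and let $\xi_W$ be the restriction of $\xi$ to the balls $\beta$ with $K\beta\cap W\ne\emptyset$. Then some assignment serves all of $W$ with light balls of type at least $i$, and these balls can be split into $S_0$ and $S_1$ with $\use(S_0)\le\use(\xi_W)$ and $|S_1|\le m$.
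\end{lemma}

\begin{lemma}\label{lem:dp}
Given a hierarchy on $U$ and a vector $c\le(k_1,\dots,k_t,2,\dots,2)$, one can find an assignment of usage at most $c$ that serves all of $U$, or decide that none exists. The time is $(n/\eps)^{O(m)}$ times a polynomial in the size of the hierarchy.
\end{lemma}

Algorithm~\ref{alg} combines the three lemmas. Every guess in it stands for an enumeration of all possibilities. We first show that the lemmas imply the theorem. Their proofs follow in Sections~\ref{sec:dich} and~\ref{sec:forest} and in Appendix~\ref{app}.

\begin{algorithm}[ht]
\caption{BudgetedCover}\label{alg}
Guess a set $G$ of at most $q/\eta$ balls; let $U\leftarrow X\setminus\bigcup G$ and $i\leftarrow1$\;
\While{$i\le t$}{
 Either guess a mixture $\xi$ for $(U,i)$ and leave the loop, or continue\;
 Guess $\pi\in\Gamma$, an index $j\in\{i,\dots,t\}$ and a set $E$ of at most $20mt$ balls\;
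 Guess whether to record the pair $(\mathrm{Sites}(U,i,\pi),R_i)$\;
 $G\leftarrow G\cup E$;\quad $U\leftarrow U\setminus\bigcup E$;\quad $i\leftarrow j+1$\;
}
Let $H$ be $\mathrm{Forest}(U,\xi)$ if $i\le t$, and the set of isolated points $U$ otherwise\;
\For{each recorded pair $(Z,R)$, from the last to the first}{
 Give every root of $H$ that has a point within $5R$ of some $z\in Z$ the parent $A_z$, a new node (abandon the branch if $z$ is not unique)\;
}
Apply Lemma~\ref{lem:dp} to $H$ with $c=(k_1,\dots,k_t,1+\frac{3\eps}4,\dots,1+\frac{3\eps}4)-\use(G)$\;
If an assignment is found, return its balls together with $G$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Any output satisfies the theorem. A branch guesses $q/\eta+20mt^2=O(m^3/\eps)$ balls and $O(m)$ price vectors and coefficients. Each ball has $n^{O(1)}$ possibilities and each price vector has at most $(N+1)^m$. This gives the running time. It remains to exhibit a branch that succeeds.

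\emph{The branch.} Start with $G$ equal to the balls of $\mathcal O$ that are not light. There are at most $q/\eta$ of them. We maintain a partition $\mathcal O=G\cup P\cup O$ in which $O$ consists of light balls of type at least $i$. Initially $P=\emptyset$. Since $U=X\setminus\bigcup G$, the balls of $P\cup O$ cover $U$.

In each iteration apply Lemma~\ref{lem:dich}. In case (a), guess its mixture and leave the loop. Otherwise guess $\pi$, $j$ and $E$ from case (b). Move $E$ to $G$, and move the other balls of $O$ of type at most $j$ to $P$. Record the pair exactly when at least one ball moves to $P$, and in that case call $(i,j)$ a \emph{stage}.

Let $i^*$ be the final value of $i$. Every ball $o$ that enters $P$ in stage $(i,j)$ satisfies
\begin{equation}\label{eq:scales}
KR_{i^*}\le KR_{j+1}\le\rad(o)\le R_i .
\end{equation}
Its center is within $2R_i$ of a site $z(o)$ of that stage, and different balls of the stage have different sites.

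\emph{The hierarchy is well defined.} We claim that when the pair of stage $(i,j)$ is processed, all roots have diameter at most $8KR_{j+1}$. By~\eqref{eq:scales} this bound is at most $8R_i$. The initial roots have diameter at most $8KR_{i^*}\le8KR_{j+1}$. Any other root was created for a later stage $(i',j')$, with $i'\ge j+1$. By induction its children have diameter at most $8R_{i'}$, and each has a point within $5R_{i'}$ of one site. Its diameter is therefore at most $26R_{i'}\le8KR_{j+1}$, which proves the claim.

If a root had points within $5R_i$ of two sites, those sites would be at most $18R_i$ apart. This is excluded by case (b), so the branch is not abandoned.

\emph{Roots close to $P$.} Call an initial root $T$ \emph{close} to $o\in P$ if some $u\in T$ is within $2KR_{i^*}$ of a point of $o$. Assign each $o\in P$ to the node $A_{z(o)}$ of its stage, if that node exists. No node receives two balls.

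Suppose that $T$ is close to $o$ through the point $u$, and let $(i,j)$ be the stage of $o$. By~\eqref{eq:scales}, $u$ is within $3\rad(o)$ of the center of $o$, and hence within $5R_i$ of $z(o)$. So the root $T'\supseteq T$ present when this stage is processed becomes a child of $A_{z(o)}$. Its diameter is at most $8KR_{j+1}\le8\rad(o)$. Therefore $T'\subseteq11o\subseteq\alpha o$, and all of $T$ is served.

If $i^*=t+1$, then $O$ is empty and $P$ covers $U$. Every initial root is then close to a ball of $P$, and we are done.

\emph{The other roots.} Suppose that $i^*\le t$. Let $W$ be the union of the initial roots that are close to no ball of $P$. For $\beta$ in the support of $\xi$, the set $K\beta$ has diameter at most $2KR_{i^*}$. So if it meets $W$, it is disjoint from $\bigcup P$. Case (a) gives $\use(\xi_W)\le b+\frac\eps4\mathbf 1$.

Take $S_0$ and $S_1$ from Lemma~\ref{lem:forest}. The numbers of balls are integers and $\eps/4<1$. Hence $S_0$ has no more balls of any type than $O$, and it has at least $m$ fewer of type $i^*$. Change the type of every ball in $S_1$ to $i^*$. This does not decrease any radius, and afterwards $S_0\cup S_1$ has no more balls of any type than $O$. For each $h$, its $g_h$-cost exceeds that of $O$ by at most $\eps/2+m\eta\le3\eps/4$.

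These balls sit on nodes of the initial forest, while the balls of $P$ sit on the new nodes. Together they form an assignment of usage at most $c$ that serves all of $U$. By Lemma~\ref{lem:dp} the branch succeeds.
\end{proof}

\subsection{The dichotomy}\label{sec:dich}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
Let $Y=U\setminus\bigcup P$, a set covered by $O$. For $\pi\in\Gamma$, let $w^\pi$ be the usage of the restriction of $\xi^\pi$ to the balls $\beta$ with $K\beta\cap\bigcup P=\emptyset$. By complementary slackness, $\pi\cdot\use(\beta)=y^\pi(K\beta)$ whenever $\xi^\pi_\beta>0$, and every point of positive weight is covered exactly once by $\xi^\pi$. The balls in the restriction carry weight only in $Y$. Therefore
\begin{equation}\label{eq:restrict}
\pi\cdot w^\pi\le\sum_{u\in Y}y^\pi_u\sum_{\beta:\,u\in K\beta}\xi^\pi_\beta=y^\pi(Y).
\end{equation}

\medskip\noindent\emph{Case 1: $y^\pi(Y)\le\pi\cdot b$ for every $\pi\in\Gamma$.}
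We claim that some convex combination of the vectors $w^\pi$ is at most $b+\frac\eps8\mathbf 1$. If not, the minimax theorem gives a probability vector $\pi^*$ with $\pi^*\cdot(w^\pi-b)>\eps/8$ for all $\pi\in\Gamma$. Choose $\pi\in\Gamma$ such that $\pi/N$ is within $1/N$ of $\pi^*$ in every coordinate. The coordinates of $w^\pi$ lie in $[0,n]$, so those of $w^\pi-b$ have absolute value at most $n+m\le nm$. It follows that
\[
\frac\pi N\cdot(w^\pi-b)>\frac\eps8-\frac{m^2n}N\ge0 .
\]
This contradicts~\eqref{eq:restrict} and the assumption of this case.

By Carath\'eodory's theorem, $m+1$ terms suffice in the combination. Round its coefficients to multiples of $1/N$ with sum $1$, changing each by at most $1/N$. Every coordinate changes by at most $(m+1)n/N\le\eps/8$. The corresponding mixture satisfies (a).

\medskip\noindent\emph{Case 2: $y^\pi(Y)>\pi\cdot b$ for some $\pi\in\Gamma$.}
Write $y=y^\pi$ and $\mu=\pi_{t+1}+\dots+\pi_m$. Partition $Y$ into sets $Y_o\subseteq o$, one for each $o\in O$. Put $\Delta(o)=\pi\cdot\use(o)-y(Y_o)$, which is nonnegative by dual feasibility. The definition of $b$ gives
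\begin{equation}\label{eq:deficit}
\sum_{o\in O}\Delta(o)+\frac\eps4\mu<m\pi_i .
\end{equation}
In particular $\pi_i>0$. Let $\delta=\pi_i/(20t)$, and let $E=\{o\in O:\Delta(o)>\delta\}$. Inequality~\eqref{eq:deficit} shows that $|E|\le20mt$ and that $\eta\mu<4m\eta\pi_i/\eps=\delta$. Dual feasibility for the ball $(v,l,\bar\tau)$ now yields
\begin{equation}\label{eq:cap}
y(\B(v,KR_l))\le\pi_l+\delta\qquad\text{for all }v\in X\text{ and }i\le l\le t .
\end{equation}

Next we find a gap in the prices. Let $j\ge i$ be the least index such that $j=t$ or $\pi_{j+1}<\pi_i-2\delta(j+1-i)$. Put $\theta=\pi_i-2\delta(j-i)$. Then $\theta\ge0.9\pi_i+2\delta$ and $\pi_l\ge\theta$ for $i\le l\le j$. If $j<t$, then also $\pi_{j+1}<\theta-2\delta$. Every $o\in O\setminus E$ of type at most $j$ therefore satisfies
\begin{equation}\label{eq:heavy}
y(Y_o)\ge\theta-\delta>0.9\pi_i .
\end{equation}

We verify the assertions of (b). Distinct points $z,z'\in Z$ have disjoint balls of radius $R_i$, each of weight more than $0.9\pi_i$. If $d(z,z')\le18R_i$, then both balls lie in $\B(z,KR_i)$. That set would have weight more than $1.8\pi_i$, contrary to~\eqref{eq:cap}.

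Now let $o\in O\setminus E$ have type at most $j$ and center $v$. If $j<t$, then~\eqref{eq:cap} and~\eqref{eq:heavy} give
\[
y(\B(v,KR_{j+1}))\le\pi_{j+1}+\delta<\theta-\delta\le y(Y_o).
\]
So $o$ is not contained in $\B(v,KR_{j+1})$, and $\rad(o)>KR_{j+1}$. If $j=t$, the required bound holds because $R_{t+1}=0$.

Finally, $\rad(o)\le R_i$, so $v$ is heavy by~\eqref{eq:heavy}. By maximality of $Z$, it is within $2R_i$ of a point $z\in Z$. If two such balls $o$ and $o'$ had the same $z$, the disjoint sets $Y_o$ and $Y_{o'}$ would both lie in $\B(z,3R_i)$. Again this contradicts~\eqref{eq:cap}.
\end{proof}

\subsection{Rounding a mixture}\label{sec:forest}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Consider a ball $\beta$ in the support of $\xi$. If $\rad(\beta)=0$, let $\rho(\beta)=0$. Otherwise let $\rho(\beta)$ be the smallest number of the form $2^{-a}KR_i$, with $a\in\mathbb Z_{\ge0}$, that is at least $K\rad(\beta)$. Thus $\rho(\beta)\le2K\rad(\beta)$. Let $\rho_1<\dots<\rho_L\le KR_i$ be the values that occur, and say that $\beta$ has \emph{level} $l$ if $\rho(\beta)=\rho_l$. Write $\cov_l(u)$ for the total $\xi$-value of the balls $\beta$ of level at most $l$ with $u\in K\beta$. Then $\cov_0(u)=0$ and $\cov_L(u)\ge1$ for all $u\in U$.

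\emph{Construction.} The nodes of level $0$ are the points of $U$, each being its own center. For $l=1,\dots,L$, repeat the following while some node of level $l-1$ has no parent. Among those nodes, take one whose center $z$ minimizes $\cov_{l-1}(z)$. Create a node of level $l$ with center $z$. Its children are all parentless nodes of level $l-1$ whose centers are within $2\rho_l$ of $z$.

The points of a node of level $l$ are within $2(\rho_1+\dots+\rho_l)\le4\rho_l$ of its center. This proves the bound on the diameters.

\emph{A fractional solution.} Let $A\subseteq W$ be a node of level $l\ge1$ with center $z$. For every ball $\beta$ of level $l$ with $z\in K\beta$, introduce a variable $x_{A,\beta}$ and give it the value $\xi_\beta$. The centers of level $l$ are more than $2\rho_l$ apart, so each $\beta$ occurs at most once. Hence
\begin{equation}\label{eq:usage}
\sum_{A,\beta}x_{A,\beta}\use(\beta)\le\use(\xi_W).
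\end{equation}
To \emph{select} $(A,\beta)$ means to assign to $A$ the ball with center $z$ and with the type and time of $\beta$. Its $\alpha$-dilate has radius $8K\rad(\beta)\ge4\rho_l$, so it serves all of $A$.

On every path from a leaf up to $A$, the variables sum to at least $\cov_l(z)$. Indeed, suppose the path passes through the child with center $z'$. By induction the part below $A$ contributes at least $\cov_{l-1}(z')\ge\cov_{l-1}(z)$, and $A$ contributes $\cov_l(z)-\cov_{l-1}(z)$. So every leaf-to-root path in $W$ has sum at least $1$. By decreasing variables from the roots downwards, we can make every such sum exactly $1$.

\emph{Rounding.} Let $x$ now be a vertex of the nonempty polytope defined by nonnegativity, these path equations and the $m$ inequalities~\eqref{eq:usage}. On each path, call the lowest node with a positive variable a \emph{bottom} node. The variables from the root down to a bottom node already sum to $1$, so none of its descendants has a positive variable. Restricted to the support of $x$, there is therefore one distinct path equation per bottom node. Since $x$ is a vertex, its support is at most $m$ larger than the number of bottom nodes.

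Mark one positive variable at each bottom node. Let $S_1$ come from selecting all unmarked positive variables, so that $|S_1|\le m$. Let $S_0$ come from selecting the marked variables of value $1$, so that $\use(S_0)\le\use(\xi_W)$. A path with no unmarked positive variable has a marked variable of value $1$. Thus all of $W$ is served. If a node received several balls, we keep one of them.
\end{proof}

\section{Conclusion}

With a fixed number of speeds, a heterogeneous fleet admits a constant-factor approximation under every $\ell_p$ norm of its travel times, and the constant depends on neither the norm nor the number of speeds. Three questions remain open here. The first is the best possible ratio; we made no attempt to optimize $152$. The second is whether Theorem~\ref{thm:norm} holds in polynomial time for fixed $t$. The third is whether exact budgets can be met when the norm is taken over the waiting times of the points, as in $k$-median. Our proof of~\eqref{eq:cap} does not apply to that objective, because there the cost of enlarging a ball depends on how many points it gains.

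\begin{thebibliography}{99}
\bibitem{ABZ} D.~Adjiashvili, A.~Baggio and R.~Zenklusen. Firefighting on trees beyond integrality gaps. \emph{ACM Trans. Algorithms} 15(2), 2019.
\bibitem{AAKZ} G.~Anegg, H.~Angelidakis, A.~Kurpisz and R.~Zenklusen. A technique for obtaining true approximations for $k$-center with covering constraints. IPCO 2020; arXiv:2007.03946.
\bibitem{BP} J.~Blauth and S.~Pr\"u{\ss}ner. Nearly optimal dilation for non-uniform $k$-center with constant-factor budget violation. arXiv:2611.17100, 2026.
\bibitem{BERW} M.~Buchem, K.~Ettmayr, H.~K.~K.~Rosado and A.~Wiese. A $(3+\eps)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds. SODA 2024.
\bibitem{CGK} D.~Chakrabarty, P.~Goyal and R.~Krishnaswamy. The non-uniform $k$-center problem. \emph{ACM Trans. Algorithms} 16(4), 2020.
\bibitem{CN} D.~Chakrabarty and M.~Negahbani. Robust $k$-center with two types of radii. IPCO 2021; arXiv:2102.11435.
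\bibitem{CS} D.~Chakrabarty and C.~Swamy. Approximation algorithms for minimum norm and ordered optimization problems. STOC 2019.
\bibitem{CP} M.~Charikar and R.~Panigrahy. Clustering to minimize the sum of cluster diameters. \emph{J. Comput. Syst. Sci.} 68(2), 2004.
\bibitem{HS} D.~S.~Hochbaum and D.~B.~Shmoys. A best possible heuristic for the $k$-center problem. \emph{Math. Oper. Res.} 10(2), 1985.
\bibitem{ILP} Inamdar, Lochet and Panolan. Work on non-uniform $k$-center with a fixed number of radii, 2026, as reported in~\cite{BP}.
\bibitem{IV} T.~Inamdar and K.~Varadarajan. Non-uniform $k$-center and greedy clustering. SWAT 2022; arXiv:2111.06362.
\bibitem{JRSS} X.~Jia, L.~Rohwedder, K.~Sheth and O.~Svensson. Towards non-uniform $k$-center with constant types of radii. SOSA 2022; arXiv:2110.02688.
\bibitem{PTAS} A PTAS for the minimum sum of radii problem. arXiv:2612.20647, 2026.
\end{thebibliography}

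\appendix
\section{Dynamic programming on a hierarchy}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
We store only vectors that are at most $c$. Their first $t$ coordinates are integers below $n$, and the others are multiples of $\eps/(4n)$ in $[0,2]$. So there are $(n/\eps)^{O(m)}$ of them.

For each node $A$ we compute a table $V(A)$, working from the leaves upwards. A leaf has the empty table. For an internal node, with sums of sets taken elementwise and the empty sum equal to $\{0\}$, put
\[
V(A)=\sum_{A'\text{ child of }A}V(A')\ \ \cup\ \ \bigcup_{\beta}\Bigl(\use(\beta)+\sum_{\substack{A'\text{ child of }A\\ A'\not\subseteq\alpha\beta}}V(A')\Bigr).
\]
The first term assigns no ball to $A$. In the second, $\beta$ ranges over all balls with time in $\T$.

By induction, every vector in $V(A)$ is the usage of an assignment on the subtree of $A$ that serves all of $A$. Conversely, take any such assignment of usage at most $c$. If a child of $A$ is not contained in the $\alpha$-dilate of a ball at $A$, then it is served from within its own subtree. The balls in the subtrees of the other children can be discarded. By induction, the usage of the assignment is therefore at least some vector in $V(A)$.

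The sums can be computed one child at a time within the stated time. The required assignment exists exactly when the sum of the tables of the roots contains a vector that is at most $c$, and it is recovered by backtracking.
\end{proof}

\end{document}
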